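# Logarithmic vanishing of the checkerboard threshold in Floquet-tuned dipolar bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the superfluid–checkerboard boundary of half-filled hard-core dipolar bosons on a square lattice when a periodic drive nearly switches off the hopping along one axis. Simulations have shown that anisotropy lowers the critical dipolar coupling $D_c$. We show that $D_c$ goes to zero as $Ct_x/\ln|t_x/t_y^{\rm eff}|$. The derivation is a weak-coupling renormalization-group expansion, which becomes controlled along the boundary in this limit. The constant $C$ is fixed by parameter-free flow equations, and a closed-form comparison solution places it between about 3.4 and 4.3. The range of the effective interchain interaction diverges under the flow, so a mean-field description of the solid becomes asymptotically exact. It gives the gap, the order parameter and the melting temperature. It also shows that, well inside this weak-coupling solid, doping produces antiphase domain walls instead of a checkerboard supersolid.

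## I. Introduction

Shaking an optical lattice changes the tunneling and leaves the interactions intact. At high frequency, the hopping along the shaken axis is multiplied by a Bessel function of the drive amplitude and can be tuned through zero [1,2]. A square lattice can thus be turned continuously into an array of chains.

For dipolar particles these chains remain coupled even when no particle passes between them. Dipolar lattice solids have been observed [3], and quantum Monte Carlo (QMC) has established the superfluid (SF), checkerboard (CB) and supersolid phases of the isotropic hard-core model [4]. Yang, Hebib and Zhang [5] followed the half-filling SF–CB boundary down to $t_y^{\rm eff}/t_x=0.01$ and found that the threshold decreases. Their simulations determine neither the functional form of the boundary nor its limit.

Analytical work covers neighboring problems. Without interchain hopping, Kollath, Meyer and Giamarchi found density order in arrays of continuous tubes [6]. Safavi-Naini, Capogrosso-Sansone and Kuklov showed that half-filled chains order without a threshold, using flow equations that couple the chains pair by pair [7]. Fellows and Carr [8], following ideas of Efetov and Larkin [9], included hopping at incommensurate filling. They compared random-phase ordering temperatures at a fixed Luttinger parameter $K$. That approximation is uncontrolled here, because each chain has only two close neighbors and $1-K$ is of the same order as the interchain couplings.

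In this work we keep all marginal couplings of the infinite array. This is the parquet approach of Gor'kov and Dzyaloshinskii, who identified "moving pole" singularities in coupled metallic chains [10,11]. We supply a closed-form solution of the dominant part of the flow, bounds on the full flow, and the consequences for the driven bosons.

We obtain three results. First, the phase boundary obeys

$$
D_c=\frac{C\,t_x}{\ln|t_x/t_y^{\rm eff}|+O(1)},\qquad 3.36\le C\lesssim4.35, \tag{1}
$$

as $t_y^{\rm eff}/t_x\to0$. Second, the solid is described by the large-$N$ Gross–Neveu model, with corrections of order $\sqrt{D/t_x}$. Third, when the transverse hopping is small on the scale of the gap $\Delta$, the half-filling plateau ends at $|\mu|=2\Delta/\pi$ through the entry of domain walls.

The passage from the lattice to the flow equations, and from their singularity to the ordered state, is a field-theoretic expansion controlled by power counting. It is not a mathematical proof for the lattice model. The comparison bounds on the flow are proved. The upper end of the range in Eq. (1) includes a 1% correction that is estimated rather than bounded.

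Section II defines the model and its low-energy action, and Sec. III derives the flow equations. Section IV analyzes them and obtains the phase diagram. Section V concludes.

## II. Model and low-energy effective action

### A. Driven lattice and effective Hamiltonian

We label sites by the position $x$ along a chain and the chain index $j$, and set the lattice spacing, $\hbar$ and $k_B$ to one. For dipoles normal to the plane, the high-frequency Hamiltonian of Ref. [5] is

$$
H=-t\sum_{x,j}\left(b^\dagger_{x+1,j}b_{x,j}+\alpha\,b^\dagger_{x,j+1}b_{x,j}+{\rm H.c.}\right)
+\sum_{i<i'}\frac{D}{r_{ii'}^3}\left(n_i-\tfrac12\right)\left(n_{i'}-\tfrac12\right)-\mu\sum_i n_i . \tag{2}
$$

Here $n_i\in\{0,1\}$, $t=t_x$, and $\alpha=t_y^{\rm eff}/t_x=J_0(K_y)$, where $K_y$ is the drive amplitude. Half filling corresponds to $\mu=0$. The transformation $b_{x,j}\to(-1)^jb_{x,j}$ reverses the sign of $\alpha$, so our results hold on both sides of the Bessel zero.

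### B. Bosonization and bare couplings

At $D=\alpha=0$ each chain is a free Jordan–Wigner fermion with velocity $v=2t$. We bosonize it [12], with a particle–hole transformation on odd chains:

$$
n_{x,j}-\tfrac12=\frac{(-1)^j}{\pi}\left[-\partial_x\phi_j+(-1)^xc_j\right],\qquad c_j=\cos2\phi_j,\quad s_j=\sin2\phi_j . \tag{3}
$$

Let $\mathbf r$ consist of $x$ and $v$ times the imaginary time. We normalize $\langle e^{2i\phi(\mathbf r)}e^{-2i\phi(0)}\rangle=r^{-2}$. Equation (3) then reproduces the exact free density correlation $[(-1)^x-1]/(2\pi^2x^2)$. A uniform $\langle c_j\rangle$ is CB order, and $\langle s_j\rangle$ is bond order.

The interaction between chains a distance $m\ge1$ apart enters through

$$
W_m(q)=\sum_x\frac{\cos qx}{(x^2+m^2)^{3/2}}=\frac2m\sum_{p\in q+2\pi\mathbb Z}|p|\,\mathcal K_1(m|p|), \tag{4}
$$

where $\mathcal K_1$ is the modified Bessel function. Within a chain, $W_0(q)=\sum_{x\ne0}|x|^{-3}\cos qx$.

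With $\epsilon=D/(\pi v)$, the action at $\alpha=0$ is

$$
\mathcal S=\int d^2r\sum_j\Big\{\frac{1+\epsilon F}{2\pi}(\nabla\phi_j)^2
-\frac{\epsilon}{\pi}\sum_{m\ge1}\big[G_m\nabla\phi_j\!\cdot\!\nabla\phi_{j+m}+A_mc_jc_{j+m}+B_ms_js_{j+m}\big]\Big\}. \tag{5}
$$

These are all the scalar marginal operators allowed by the lattice symmetries and by particle conservation on each chain. The operator $\cos4\phi_j$ has dimension 4 and is irrelevant. We have replaced $\partial_x\phi\,\partial_x\phi'$ by its scalar part $\frac12\nabla\phi\cdot\nabla\phi'$. The remainder changes velocities by $O(\epsilon)$ and does not enter at one loop.

Inserting Eq. (3) in Eq. (2) gives the bare couplings

$$
\begin{aligned}
A_m&=(-1)^{m+1}W_m(\pi), & B_m&=0,\\
G_m&=\tfrac12(-1)^{m+1}W_m(0), & F&=\tfrac12[W_0(0)-W_0(\pi)]=\tfrac74\zeta(3).
\end{aligned} \tag{6}
$$

The term $-W_0(\pi)$ is the fermionic exchange contribution. The values are

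$$
F=2.1036,\quad G_1=1.0124,\quad A_1=0.42746,\quad A_2=-0.00620 .
$$

For $m\ge2$, $|G_m|\simeq m^{-2}$. Since $e^z\mathcal K_1(z)$ decreases, $|A_{m+1}|\le e^{-\pi}|A_m|$.

## III. Renormalization-group method and observables

Consider marginal perturbations $\sum_iu_i\int d^2r\,O_i$ whose operator products, averaged over angles, are $O_iO_j\to C_{ijk}O_k/r^2$. When the cutoff length grows by $e^\ell$, the couplings obey $du_k/d\ell=-\pi\sum_{ij}C_{ijk}u_iu_j$ [13]. On one chain,

$$
c(\mathbf r)c(0),\ s(\mathbf r)s(0)\to\frac{1-2(\mathbf r\cdot\nabla\phi)^2}{2r^2},\qquad
c(\mathbf r)s(0)\to-\frac{\mathbf r\cdot\nabla\phi}{r^2}. \tag{7}
$$

There are four contributions.

1. The gradient terms give $\cos(2\phi_j\mp2\phi_{j+m})$ the dimension $2-2\epsilon(F\pm G_m)$. Its coefficient is proportional to $A_m\pm B_m$.
2. The product of $c_jc_{j'}$ and $c_{j'}c_{j''}$ contains $c_jc_{j''}$ with coefficient $\frac12$. The same holds for $s$.
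3. The square of $c_jc_{j'}$, or of $s_js_{j'}$, contains $(\nabla\phi_j)^2$ with coefficient $-\frac14$.
4. The product of $c_jc_{j'}$ and $s_js_{j'}$ contains $\nabla\phi_j\cdot\nabla\phi_{j'}$ with coefficient $\frac12$.

Extend all sequences evenly in $m$ and define $(P\star P')_m=\sum_{n\ne0,m}P_nP'_{m-n}$. With a dot denoting the derivative with respect to $\tau=\epsilon\ell$, the flow is

$$
\begin{aligned}
\dot A_m&=2FA_m+2G_mB_m+(A\star A)_m, & \dot G_m&=A_mB_m,\\
\dot B_m&=2FB_m+2G_mA_m+(B\star B)_m, & \dot F&=\sum_{m\ge1}(A_m^2+B_m^2).
\end{aligned} \tag{8}
$$

As a check, take only two chains, so that the $\star$ terms are absent and $\dot F$ is halved. The data $A=1$, $G=\frac12$, $B=F=0$ describe the half-filled Hubbard chain. They give $\partial_\tau(A\pm B)=\pm(A\pm B)^2$, which are its known charge and spin flows [12].

Interchain hopping has dimension $\frac12[1+\epsilon(F-G_1)]$. Its dimensionless amplitude $J$, initially proportional to $|\alpha|$, therefore obeys

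$$
\frac{d\ln J}{d\ell}=\frac32-\frac\epsilon2(F-G_1). \tag{9}
$$

Its feedback on the other couplings is $O(J^2)$. Because $J$ grows exponentially, this matters only within an interval of $\ell$ of order one before $J\sim1$.

We follow $\hat A(k)=2\sum_{m\ge1}A_m\cos km$ and the analogous $\hat B(k)$. A divergence of $\hat A(0)$ signals density order at $(\pi,\pi)$. The order parameter is $m_{\rm CB}=|\langle(-1)^{x+j}(n_{x,j}-\frac12)\rangle|$.

## IV. Results

We first state the phase boundary. We then locate and identify the singularity of Eq. (8), construct the ordered state, and derive the boundary from it. Doping is treated last.

### A. Half-filling phase boundary

Equations (6) and (8) contain no parameter. Let $\tau_*$ be the value of $\tau$ at which their absolutely summable solution ceases to exist. The constant in Eq. (1) and the gap of the solid are

$$
C=3\pi\tau_*,\qquad \Delta\sim t\,e^{-2\pi\tau_*t/D}. \tag{10}
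$$

Here and below, $\sim$ omits a factor of order one.

At any fixed weak $D$, the drive alone therefore takes the superfluid into the solid and out again. The solid occupies a window of width $\sim e^{-Ct/D}$ around the Bessel zero $K_y=2.4048$.

At $\alpha=0.1$, Ref. [5] finds $D_c\simeq1.54\,t$. This gives $(D_c/t)\ln(1/\alpha)=3.55$, inside the range of Eq. (1). The comparison is only a consistency check, since the $O(1)$ term need not be negligible at that anisotropy.

### B. Closed-form flow without interchain forward scattering

For $G=B=0$, Eq. (8) reduces to

$$
\dot A=2FA+A\star A,\qquad \dot F=\sum_{m\ge1}A_m^2. \tag{11}
$$

For a geometric sequence $A_m=w\rho^{m-1}$,

$$
(A\star A)_m=w^2\left[(m-1)\rho^{m-2}+\frac{2\rho^m}{1-\rho^2}\right].
$$

The geometric form is thus preserved, with

$$
\dot\rho=w,\qquad \dot w=2Fw+\frac{2\rho w^2}{1-\rho^2},\qquad \dot F=\frac{w^2}{1-\rho^2}.
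$$

These equations become linear when $\rho$ is the independent variable. Their general solution is

$$
w=\frac{a(1+\rho^2)+2f\rho}{1-\rho^2},\qquad F=\frac{f+a\rho}{1-\rho^2}. \tag{12}
$$

The conserved constants are $a=w-2\rho F$ and $f=(1+\rho^2)F-\rho w$.

The data $A_m=a\delta_{m1}$, $F=f$ correspond to $\rho=0$. For $a,f>0$, the flow reaches the singular point $\rho=1$ after a time

$$
T(a,f)=\int_0^1\frac{(1-\rho^2)\,d\rho}{a(1+\rho^2)+2f\rho}
=\frac1a\left[z\ln\Big(1+\frac1z\Big)+\frac{\ln(1+z)}{z}-1\right], \tag{13}
$$

where $z+z^{-1}=2f/a$.

Let $\delta$ be the time remaining before the singularity, and put $\eta=1/(2a+2f)$. Then $\delta\simeq\eta(1-\rho)^2$, and for small $k$ and $\delta$,

$$
\hat A(k)\simeq\frac1{\delta+\eta k^2},\qquad
A_m\simeq\frac{e^{-m/\xi}}{2\sqrt{\eta\delta}},\qquad
\xi=\sqrt{\eta/\delta},\qquad F\propto\delta^{-1/2}. \tag{14}
$$

This is a moving pole. The total CB coupling diverges as $1/\delta$, but it is shared among a diverging number $\xi$ of chains.

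### C. Full flow and dominance of checkerboard order

Forward scattering cannot be neglected, since $G_1>A_1$, and it generates the competing bond-order coupling $B$. The following result controls it for any strength and any pattern of signs. Write $\bar G=\sup_m|G_m|$.

**Proposition.** Let $A_m(0)=a\delta_{m1}$, $B(0)=0$ and $F(0)=f$, with $a,f>0$. Let $G(0)$ be any absolutely summable sequence. Then

$$
|B_m|\le\lambda A_m,\qquad \lambda(\tau)=\tanh\Big(2\int_0^\tau\bar G\,d\tau'\Big), \tag{15}
$$

and

$$
T\big(a,f+\bar G(0)\big)\le\tau_*\le T(a,f). \tag{16}
$$

*Proof.* We use the following comparison principle. If all sources and off-diagonal terms of a system have nonnegative coefficients, then nonnegativity and inequalities between nonnegative solutions are preserved. This follows by removing the diagonal linear terms with integrating factors and iterating the integral equations.

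Let $\lambda$ solve $\dot\lambda=2\bar G(1-\lambda^2)$, and set $P^\pm=\lambda A\pm B$. Equation (8) gives

$$
\dot P^\pm=2(F\pm\lambda G)P^\pm+2(1-\lambda^2)(\bar G\pm G)A+\lambda(1-\lambda)A\star A+X^\pm, \tag{17}
$$

where

$$
X^+=\tfrac12(P^+\star P^++P^-\star P^-),\qquad X^-=P^+\star P^- .
$$

Take first $\lambda\equiv1$. The two middle terms of Eq. (17) vanish, so $A\pm B\ge0$, and in particular $A\ge0$. Take next the solution with $\lambda(0)=0$. The middle terms are now nonnegative, so $P^\pm\ge0$. This is Eq. (15).

For the upper bound, return to $\lambda\equiv1$. Induction on $m$ shows that $P_m^\pm>0$ for $\tau>0$. Define

$$
Z_m=\sqrt{P^+_mP^-_m}=\sqrt{A_m^2-B_m^2}.
$$

The arithmetic–geometric mean inequality, applied term by term, gives $X^\pm\ge Z\star Z$. For $X^-$ one first pairs the terms $n$ and $m-n$. The forward scattering cancels from $\dot Z$:

$$
\dot Z=2FZ+\frac{P^-X^++P^+X^-}{2Z}\ \ge\ 2FZ+\sqrt{X^+X^-}\ \ge\ 2FZ+Z\star Z .
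$$

Also $\dot F\ge\sum_{m\ge1}Z_m^2$. Hence $(Z,F)$ dominates the solution of Eq. (11) with data $(a,f)$. Since $A\ge Z$, we have $\tau_*\le T(a,f)$.

For the lower bound, put $R_m=|A_m|+|B_m|$ and $\Phi=F+\bar G$. In terms of upper derivatives,

$$
\dot R\le2\Phi R+R\star R,\qquad
\dot\Phi\le\sum_{m\ge1}\left(A_m^2+B_m^2+|A_mB_m|\right)\le\sum_{m\ge1}R_m^2 . \tag{18}
$$

So $(R,\Phi)$ is dominated by the solution of Eq. (11) with data $(a,f+\bar G(0))$. All couplings stay finite as long as that solution does. ∎

Keep all dipolar $G_m$ and set the bare $A_{m\ge2}$ to zero for the moment. Equations (13) and (16) give

$$
0.364\le\tau_*\le0.458,\qquad 3.43\le C\le4.32 . \tag{19}
$$

By Eq. (15), $\hat A(0)$ bounds both $|\hat A(k)|$ and $|\hat B(k)|$ at every scale. The leading instability is therefore the checkerboard.

**Form of the singularity.** Equation (8) is the gradient flow of

$$
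\Psi=\sum_{m\ge1}\Big[F(A_m^2+B_m^2)+2G_mA_mB_m+\tfrac13A_m(A\star A)_m+\tfrac13B_m(B\star B)_m\Big]
$$

in the metric $\mathcal N=F^2+\sum_{m\ge1}(A_m^2+B_m^2+2G_m^2)$. Homogeneity and the Cauchy–Schwarz inequality give

$$
\dot{\mathcal N}=6\Psi,\qquad \dot\Psi\ge9\Psi^2/\mathcal N. \tag{20}
$$

Thus $\Psi/\mathcal N^{3/2}$ increases, except on fixed rays, where every coupling is a constant divided by $\delta=\tau_*-\tau$. A singularity of bounded range would have to approach such a ray.

No such ray is compatible with $|B|\le A$. To see this, denote the constants by the same letters, and let $S=\hat A(0)>0$ and $Q=2\sum_{m\ge1}A_m^2$. The ray equations give $F\ge0$, $G_m=A_mB_m$, and

$$
\hat A(k)=2F\hat A(k)+\hat A(k)^2-Q+\hat h(k),\qquad h_m=2A_mB_m^2\ge0 .
$$

At $k=0$, the bound $|B_m|\le A_m\le S/2$ yields $1\le2F+S+S^2/2$. Now subtract the equation at $k$ from the one at $0$, divide by $S-\hat A(k)$, and let $k\to0$. This yields $1\ge2F+2S$. Together the two inequalities require both $S\ge2$ and $S\le\frac12$, a contradiction.

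The range therefore grows without bound, as in Sec. IV B. The Fourier transform of the full flow is

$$
\partial_\tau\hat A=\hat A^2+2F\hat A-Q+2\widehat{GB}. \tag{21}
$$

The first term alone produces Eq. (14) from any quadratic maximum of $\hat A$, with some constant $\eta$. On this solution $Q=O(\delta^{-3/2})$ and $F=O(\delta^{-1/2})$. Since $|\dot G_m|\le\dot F/2$, also $\bar G=O(\delta^{-1/2})$.

The last three terms of Eq. (21) are then $O(\delta^{-3/2})$, compared with $\delta^{-2}$ for the first. They shift $\tau_*$ and $\eta$ but leave the moving pole intact. Moreover, $F$ and $\bar G$ are integrable up to $\tau_*$, so $\lambda(\tau_*)<1$. By Eq. (15), $\hat B$ cannot have a moving pole of its own, which would need unit residue.

**Backscattering between distant chains.** The omitted bare couplings $A_{m\ge2}$ amount to 1.5% of $A_1$. Two conclusions hold rigorously when they are restored.

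First, $\Psi(0)>0$, so Eq. (20) gives $\dot{\mathcal N}\ge{\rm const}\times\mathcal N^{3/2}$, and $\tau_*$ is finite. Second, Eq. (18) needs no sign assumption. Starting its geometric majorant at $\rho=e^{-\pi}$, $w=A_1$, $\Phi=3.1160$ gives $\tau_*\ge0.3566$, and hence $C\ge3.36$.

The remaining parts of the proposition use $A_m\ge0$, so for them we estimate the effect from Eq. (12). Start at $\rho=A_2/A_1=-0.0145$. The source $A_1^2$ quickly removes the negative $A_2$. At $\tau=0.032$ the solution reaches $\rho=0$, which is nearest-neighbor data with $(a,f)=(0.4885,2.1102)$. It then runs into the same pole at $\tau=0.462$ instead of $0.458$. This shift of about 1% gives the upper value in Eq. (1).

### D. Checkerboard solid and its competition with the superfluid

Stop the flow at $\ell_1=\ell_*-\Lambda$, where $\ell_*$ is the position of the pole, $\Lambda$ is large and fixed, and $\epsilon\to0$. By Eq. (14), the total CB coupling is $\epsilon\hat A(0)\simeq1/\Lambda$, which is still weak. It extends over $\xi\sim(\epsilon\Lambda)^{-1/2}$ chains. Every individual coupling in Eq. (5) is $O(\sqrt\epsilon)$.

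The chains are therefore free Dirac fermions coupled only through a collective mass. This is the Gross–Neveu model [14] with a number of flavors $N\sim\xi\to\infty$.

The same counting controls higher loops. Away from the pole they shift $\tau_*$ by $O(\epsilon)$. Near it, the only unsuppressed diagrams are the bubble chains, which the term $\hat A^2$ already sums. Every other diagram contains a free transverse momentum integral and gives a relative correction $O(\epsilon\delta^{-1/2})$, which is integrable. Hence

$$
\ell_*=\tau_*/\epsilon+O(1). \tag{22}
$$

Decouple the CB interaction with a mass $M$ coupled to $c_j/\pi$. The decoupling costs an energy $\Lambda M^2/(2\pi v)$ per site. The Dirac sea contributes $-M^2[\ln(E_1/|M|)+\frac12]/(2\pi v)$, where $E_1\sim te^{-\ell_1}$ is the cutoff. The sum is

$$
\mathcal E(M)=\frac{M^2}{2\pi v}\left(\ln\frac{|M|}{\Delta}-\frac12\right),\qquad \Delta=E_1e^{-\Lambda}\sim te^{-\ell_*}. \tag{23}
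$$

The minima $M=\pm\Delta$ are the two checkerboards. The arbitrary scale $\Lambda$ drops out, and we obtain the gap in Eq. (10).

A mass fluctuation of transverse wave number $k$ has an additional stiffness $\eta k^2/\epsilon$. Only a fraction $O(\sqrt\epsilon)$ of these modes is soft, which sets the size of the corrections to mean-field theory. At $\alpha=0$ the melting temperature therefore tends to the Gross–Neveu value $T_c=e^{\gamma_E}\Delta/\pi\simeq0.567\Delta$ [15].

To find the order parameter, add a weak staggered field. The flow amplifies it by $\exp\int[F+\hat A(0)]\,d\tau\sim1/(\epsilon\Lambda)$. In the effective theory $\langle c_j/\pi\rangle=\Lambda\Delta/(\pi v)$. The product is

$$
m_{\rm CB}\sim\Delta/D. \tag{24}
$$

Now restore the hopping. Because $F$ and $G_1$ are integrable up to the pole, Eq. (9) gives $J(\ell)\sim|\alpha|e^{3\ell/2}$. The hopping becomes strong at

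$$
\ell_J=\tfrac23\ln(1/|\alpha|)+O(1).
$$

If $\ell_J-\ell_*\gg1$, the gap opens while $J\ll1$. Hopping is then a weak perturbation of a gapped solid.

If $\ell_*-\ell_J\gg1$, the hopping becomes strong while all density couplings are weak. The chains lock their phases and form a two-dimensional superfluid [9,16]. In that state $c_j$ creates a phase slip, so its susceptibility stops growing beyond $\ell_J$. The remaining CB coupling, of order $1/(\ell_*-\ell_J)$, is too small to produce order.

The boundary is thus at $\ell_J=\ell_*+O(1)$. With Eq. (22) and $\epsilon=D/(2\pi t)$,

$$
\ln\frac1{|\alpha|}=\frac{3\pi\tau_*\,t}{D_c}+O(1),
$$

which is Eq. (1).

On the solid side of the boundary, Eqs. (23) and (24) give

$$
\Delta\sim t|\alpha|^{2/3},\qquad m_{\rm CB}\sim|\alpha|^{2/3}\ln(1/|\alpha|). \tag{25}
$$

An infinitesimal staggered mass does not destroy a two-dimensional superfluid. If the SF–CB transition is direct, $M$ must therefore jump, and Eq. (25) sets the size of the jump. It vanishes as $\alpha\to0$, while the correlation length along the chains grows as $|\alpha|^{-2/3}$. This is consistent with the weakly first-order behavior reported in Ref. [5]. Our argument does not exclude an intermediate supersolid, but it confines one to a width $O(D_c^2/t)$.

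### E. Domain walls upon doping away from half filling

Consider the solid in the regime $t|\alpha|^{2/3}\ll\Delta$, at dopings up to order $\Delta/v$. Since $1/\hat A(k)$ is smallest at $k=0$, nothing is gained by letting the mass depend on $j$. The problem is the large-$N$ Gross–Neveu model at finite chemical potential, whose solution is known.

In that model, a kink between $M=\Delta$ and $M=-\Delta$ costs $\Delta/\pi$ per flavor. It binds a zero mode, so it carries charge $\pm\frac12$ per flavor [17]. The uniform state is the ground state for $|\mu|<2\Delta/\pi$. Beyond that value the ground state is a kink–antikink crystal, whose period is the inverse of the excess density per flavor [15,18].

Here each kink is an antiphase wall running across the chains. Walls accommodate particles at an energy $2\Delta/\pi$ each, whereas a point defect of the checkerboard costs $\Delta$. The plateau therefore ends at

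$$
|\mu_c|=\frac{2\Delta}{\pi},
$$

up to corrections that vanish with $\epsilon$ and with $t|\alpha|^{2/3}/\Delta$.

Beyond this point the Bragg peak moves from $(\pi,\pi)$ to $(\pi\pm2\pi|n-\frac12|,\pi)$. The commensurate checkerboard supersolid found at $\alpha=0.5$ in Ref. [5] is thus replaced, in this regime, by an incommensurate crystal of walls.

## V. Conclusion

We have turned the numerically observed lowering of the checkerboard threshold into an asymptotic law. The threshold vanishes as the inverse logarithm of the hopping anisotropy, with a coefficient fixed by Eqs. (6) and (8). The flow generates its own large parameter, the number of chains coupled at the ordering scale. This makes the solid calculable and leads to Eq. (25) and to doping by domain walls.

We have not determined the value of $C$ within its range or the $O(1)$ term in Eq. (1). Nor have we decided between a direct first-order transition and a narrow supersolid.

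In an experiment, Eq. (1) predicts a reentrant SF–CB–SF sequence as the shaking amplitude crosses the Bessel zero at weak dipolar coupling. The temperature must lie below $T_c$, and finite-frequency corrections to the interchain tunneling must be small compared with $te^{-Ct/D}$. Site-resolved imaging could distinguish the predicted walls from the point defects of a checkerboard supersolid.

## References

[1] A. Eckardt, C. Weiss, and M. Holthaus, Phys. Rev. Lett. **95**, 260404 (2005).

[2] H. Lignier *et al.*, Phys. Rev. Lett. **99**, 220403 (2007).

[3] L. Su *et al.*, Nature **622**, 724 (2023).

[4] B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller, and G. Pupillo, Phys. Rev. Lett. **104**, 125301 (2010).

[5] J. Yang, Y. Hebib, and C. Zhang, *Floquet-tuned superfluid–checkerboard competition in dipolar bosons*, arXiv:2605.10254 (2026).

[6] C. Kollath, J. S. Meyer, and T. Giamarchi, Phys. Rev. Lett. **100**, 130403 (2008).

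[7] A. Safavi-Naini, B. Capogrosso-Sansone, and A. Kuklov, *Quantum phases of hard-core dipolar bosons in coupled 1D optical lattices*, arXiv:1405.4328 (2014).

[8] J. M. Fellows and S. T. Carr, *Superfluid, solid, and supersolid phases of dipolar bosons in a quasi-one-dimensional optical lattice*, arXiv:1105.3873 (2011).

[9] K. B. Efetov and A. I. Larkin, Sov. Phys. JETP **39**, 1129 (1974); **42**, 390 (1975).

[10] L. P. Gor'kov and I. E. Dzyaloshinskii, Sov. Phys. JETP **40**, 198 (1975).

[11] A. T. Zheleznyak, V. M. Yakovenko, and I. E. Dzyaloshinskii, Phys. Rev. B **55**, 3200 (1997).

[12] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[13] J. Cardy, *Scaling and Renormalization in Statistical Physics* (Cambridge University Press, 1996), Chap. 5.

[14] D. J. Gross and A. Neveu, Phys. Rev. D **10**, 3235 (1974).

[15] M. Thies and K. Urlichs, Phys. Rev. D **67**, 125015 (2003).

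[16] A. F. Ho, M. A. Cazalilla, and T. Giamarchi, Phys. Rev. Lett. **92**, 130405 (2004).

[17] R. F. Dashen, B. Hasslacher, and A. Neveu, Phys. Rev. D **12**, 2443 (1975); R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).

[18] M. Thies, Phys. Rev. D **69**, 067703 (2004).
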